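\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\ptl}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\sgm}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\es}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\ol}{\overline}
\newcommand{\rad}{\mathrm{Rad}_{\phi}}
\newcommand{\psp}{\vspace{0.3cm}}
\begin{document}

\begin{center}{\Large \bf A Short Proof of the Simplicity of Xu's}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\Large \bf Generalized Lie Algebras of Cartan Type}\end{center}
\vspace{0.3cm}

\begin{center}{\Large \bf Abstract}\end{center}

{\small We give a short, self-contained proof of Xu's simplicity theorems for the generalized Lie algebras of types W, S, H and K in characteristic 0. One identity for a second difference of double brackets settles the types W, H and K, and a variant of it settles the type S. No minimal elements or leading terms are needed.}

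\section{Introduction}

The classical simple Lie algebras of Cartan type consist of polynomial vector fields. Kawamoto [K] obtained simple algebras of Witt type from group algebras, and Osborn [O] and \v{D}okovi\'c and Zhao [DZ] combined group algebras with polynomial algebras. Xu [X1] then allowed each basic derivation to be the sum of a grading operator and a down-grading operator, and proved the simplicity of four series of algebras built in this way. He deduced the type W from a criterion of Passman [P]. For each of the types S, H and K, he chose an element of an ideal with minimal degree and support, and reduced it through a long list of cases.

Parts of his result can be reached from general theorems. The type W falls under Jordan's theorem [J] on Lie algebras of derivations. Bergen and Passman [BP] treated algebras of special type for diagonalizable derivations (cf.\ [X2]), which excludes Xu's mixed operators. Alahmadi and Alsulami [AA] proved that the derived Lie algebra of a simple Poisson algebra is simple modulo central elements. Their proof uses the derived series of an ideal, the invariance of radicals under derivations and a study of ad-nilpotent elements. It applies to the type H once Poisson simplicity is checked, but not directly to the type K, or to the type S in three or more variables.

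In this paper we prove all four of Xu's theorems by one device and without any of these results. Our Theorems 2.4, 3.1, 4.1 and 5.1 contain Theorems 2.2, 3.2, 4.2 and 5.1 of [X1], respectively. If $u$ lies in an ideal, then so does
$$[a^2\xi,[\eta,u]]-2[a\xi,[a\eta,u]]+[\xi,[a^2\eta,u]]\eqno(1.1)$$
for every function $a$. Almost all the terms of (1.1) cancel. What is left contains $\eta$ multiplied by a derivative of $a$, and a polarization turns this into a statement about an ideal of the underlying commutative algebra. For each type it then remains to identify the inner derivations and, for H and K, the centre and the derived algebra.

Several of the ideas have earlier sources. Differences such as (1.1) are modelled on the differentiators of Billig and Futorny [BF]. Passing from Lie ideals to associative ideals by means of identities goes back to Herstein, and is the method of [J], [AA] and Grabowski's work [G1], [G3] on Jacobi brackets. Condition (2.1) below is the one studied in [G2] and [G3]. Proposition 2.2 is close to results in these papers, and Lemma 2.3 is standard (cf.\ [SXZ]). Our contribution is the short derivation of Proposition 2.2, its variant for the type S, and the resulting proof of Xu's theorems.

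All vector spaces are over a field $\F$ of characteristic 0. We write $\N=\{0,1,2,\dots\}$ and $\ol{1,n}=\{1,\dots,n\}$. A commutative algebra is {\it $\mathcal D$-simple}, for a set $\mathcal D$ of derivations, if it has no nonzero proper ideal stable under $\mathcal D$. The Lie algebras in our theorems are infinite-dimensional, so simplicity follows once nonzero proper ideals are excluded.

Sections 2--5 treat the types W, S, H and K in turn. The common tools are in Section 2.

\section{Algebras of Type W}

We begin with a general statement on ideals, and then apply it to Xu's algebras of Witt type.
\psp

{\bf Definition 2.1}. Let $\A$ be a commutative associative algebra with 1. An {\it anchored Lie algebra} over $\A$ is a Lie algebra $L$ which is also a faithful $\A$-module, with a linear map $\xi\mapsto X_\xi$ from $L$ to $\mathrm{Der}\,\A$ such that
$$[\xi,a\eta]=a[\xi,\eta]+X_\xi(a)\eta,\eqno(2.1)$$
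and such that the expression
$$B_a(\xi,\eta)=[\xi,a\eta]-[a\xi,\eta]=X_\xi(a)\eta+X_\eta(a)\xi\eqno(2.2)$$
satisfies
$$B_a(b\xi,\eta)=B_a(\xi,b\eta)\eqno(2.3)$$
for $a,b\in\A$ and $\xi,\eta\in L$.
\psp

By (2.1), the commutator of $\mathrm{ad}\,\xi$ with multiplication by $a$ is multiplication by $X_\xi(a)$. The Jacobi identity and faithfulness therefore give
$$X_{[\xi,\eta]}=[X_\xi,X_\eta].\eqno(2.4)$$

We need two examples. The first is a Lie subalgebra of $\mathrm{Der}\,\A$ that is a faithful $\A$-submodule, with $X_\xi=\xi$. The second is $L=\A$ with a {\it Jacobi bracket}, that is, a Lie bracket
$$[u,v]=\Lambda(u,v)+uE(v)-E(u)v,\eqno(2.5)$$
where $\Lambda$ is a skew-symmetric biderivation and $E$ is a derivation. Here $X_u=\Lambda(u,\cdot)+uE$. Moreover, $B_a(u,v)=\Lambda(uv,a)+2uvE(a)$ depends only on $a$ and $uv$, so (2.3) holds. The bracket is a {\it Poisson bracket} if $E=0$.
\psp

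{\bf Proposition 2.2}. {\it Let $L$ be an anchored Lie algebra such that $\A$ is $\{X_\xi\mid\xi\in L\}$-simple. Let $I$ be an ideal of $L$ with $X_u\neq0$ for some $u\in I$. Then $I$ contains every $B_a(\xi,\eta)$. For a Jacobi bracket, $I\supset[\A,\A]$.}
\psp

{\it Proof}. {\it Step 1}. For $a\in\A$ and $\xi,\eta,u\in L$, put $w=[\eta,u]$ and $z=X_u(a)\eta$. By (2.1), we have $[a\eta,u]=aw-z$ and $[a^2\eta,u]=a^2w-2az$. Hence (1.1) equals
$$B_a(\xi,aw)-B_a(a\xi,w)-2B_a(\xi,z).$$
The first two terms cancel by (2.3), so
$$[a^2\xi,[\eta,u]]-2[a\xi,[a\eta,u]]+[\xi,[a^2\eta,u]]=-2B_a(\xi,X_u(a)\eta).\eqno(2.6)$$
In particular,
$$B_a(\xi,X_u(a)\eta)\in I\qquad\mbox{for }u\in I,\ a\in\A,\ \xi,\eta\in L.\eqno(2.7)$$

{\it Step 2}. Let $N$ be the ideal of $\A$ generated by all $X_u(a)$ with $u\in I$ and $a\in\A$. It is nonzero, and it is stable under every $X_\xi$ because
$$X_\xi(X_u(a))=X_{[\xi,u]}(a)+X_u(X_\xi(a))\eqno(2.8)$$
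by (2.4). Thus $N=\A$.

{\it Step 3}. From here on we use only that $I$ is a subspace satisfying (2.7) and that $N=\A$. Polarizing (2.7) in $a$ gives
$$B_b(\xi,X_u(a)\eta)+B_a(\xi,X_u(b)\eta)\in I.$$
Replace $\eta$ by $X_u(a)\eta$. The second term then lies in $I$ by (2.7), and hence so does the first. This says that $X_u(a)^2$ belongs to the ideal
$$M=\{c\in\A\mid B_b(\xi,c\eta)\in I\mbox{ for all }b\in\A,\ \xi,\eta\in L\}.$$
Since $N=\A$, the identity of $\A/M$ is a sum of elements of square zero, and so is nilpotent. Therefore $M=\A$, which is the first assertion. The second follows from $2[a,b]=B_b(1,a)-B_a(1,b)$. $\qquad\Box$
\psp

We now recall Xu's commutative algebra. Let $\G$ be a torsion-free abelian group, and let $\vf_1,\dots,\vf_n:\G\to\F$ be additive homomorphisms. Choose $\J_p\in\{\{0\},\N\}$ for $p\in\ol{1,n}$, and put $\vec\J=\J_1\times\cdots\times\J_n$. In the rest of the paper, $\A$ is the semigroup algebra of $\G\times\vec\J$:
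$$\A=\bigoplus_{\al\in\G}\A_\al,\qquad \A_\al=x^\al\,\F[t_p\mid\J_p=\N],\qquad x^\al x^\be=x^{\al+\be}.\eqno(2.9)$$
As $\G$ can be totally ordered, $\A$ is a domain whose units are the nonzero scalar multiples of the $x^\al$. For a homomorphism $\chi:\G\to\F$, let $\ptl_\chi$ be the derivation acting on $\A_\al$ as the scalar $\chi(\al)$. Let $\hat\ptl_p=\ptl/\ptl t_p$ if $\J_p=\N$, and $\hat\ptl_p=0$ otherwise. All these derivations commute. Set
$$\ptl_p=\ptl_{\vf_p}+\hat\ptl_p.\eqno(2.10)$$

Xu's conditions for the type W are as follows. For each $p$ with $\J_p=\{0\}$, there is $\tau_p\in\G$ with
$$\vf_p(\tau_p)\neq0,\qquad\vf_q(\tau_p)=0\quad\mbox{for }q\neq p.\eqno(2.11)$$
In addition,
$$\bigcap_{p=1}^n\ker\vf_p=\{0\}.\eqno(2.12)$$
Whenever (2.11) holds, we put $a_p=t_p$ if $\J_p=\N$ and $a_p=x^{\tau_p}$ otherwise. These elements serve as coordinates:
$$\ptl_p(a_p)\mbox{ is a unit},\qquad\ptl_q(a_p)=0\quad\mbox{for }q\neq p.\eqno(2.13)$$

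The next lemma does not assume (2.11) or (2.12).
\psp

{\bf Lemma 2.3}. {\it Let $\delta=\ptl_\chi+\hat\ptl_p$ for some homomorphism $\chi:\G\to\F$.

{\rm (a)} If $\J_p=\N$, then $\delta(\A)=\A$.

{\rm (b)} A subspace stable under $\delta$ is stable under $\ptl_\chi$ and $\hat\ptl_p$.

{\rm (c)} Let $\mathcal X$ be a set of homomorphisms $\G\to\F$ with common kernel $\{0\}$. A nonzero ideal of $\A$ stable under all $\hat\ptl_q$ and all $\ptl_\chi$ with $\chi\in\mathcal X$ equals $\A$. In particular, $\A$ is $\{\ptl_1,\dots,\ptl_n\}$-simple if {\rm (2.12)} holds.

{\rm (d)} If $\A$ is $\mathcal D$-simple, then the common kernel of $\mathcal D$ is $\F$.}
\psp

{\it Proof}. On $\A_\al$, the operator $\delta$ is the scalar $\chi(\al)$ plus the locally nilpotent operator $\hat\ptl_p$. It is invertible there if $\chi(\al)\neq0$, and equals $\hat\ptl_p$ otherwise. This gives (a). Moreover, $\A$ is the sum of the generalized eigenspaces of $\delta$, and these are the eigenspaces of $\ptl_\chi$. A $\delta$-stable subspace is the sum of its intersections with them, which gives (b).

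In (c), differentiation produces a nonzero element $\sum c_\al x^\al$ of the ideal with $c_\al\in\F$. The $x^\al$ are common eigenvectors of the $\ptl_\chi$ with distinct systems of eigenvalues, so the ideal contains a unit $x^\al$. The last claim of (c) now follows from (b).

If $u\notin\F$ were killed by $\mathcal D$, then $u\A$ and $(u+1)\A$ would be nonzero stable ideals. So $u$ and $u+1$ would both be units, contrary to the description of the units. This gives (d). $\qquad\Box$
\psp

{\bf Theorem 2.4}. {\it If $n\geq1$ and {\rm (2.11), (2.12)} hold, then $\W=\sum_{p=1}^n\A\ptl_p$ is a simple Lie algebra.}
\psp

{\it Proof}. By Lemma 2.3(c) and Proposition 2.2, a nonzero ideal contains
$$B_{a_p}(\ptl_p,f\ptl_p)=2f\ptl_p(a_p)\ptl_p$$
for all $f\in\A$ and all $p$. By (2.13), these elements span $\W$. $\qquad\Box$

\section{Algebras of Type S}

The algebras of this section are not $\A$-modules, so we adapt Step 1 of Proposition 2.2 to them.

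Let $n\geq2$ and $\G=\Delta_1\times\cdots\times\Delta_n$, where the $\Delta_p$ are additive subgroups of $\F$ and $\Delta_p\neq\{0\}$ if $\J_p=\{0\}$. Let $\vf_p$ be the $p$th projection. Then (2.11) and (2.12) hold. Fix $\rho\in\G$ and $\sgm_p\in\Delta_p\subset\G$, and put $y=x^\rho$ and $D_p=x^{\sgm_p}\ptl_p$. The $D_p$ commute with each other. Define
$$D_{p,q}(u)=y\,(D_q(u)D_p-D_p(u)D_q),\qquad\Sp=\mathrm{span}\,\{D_{p,q}(u)\mid p,q\in\ol{1,n},\ u\in\A\}.\eqno(3.1)$$

By (2.13), each $\xi\in\W$ has a unique expression $\xi=\sum_p\xi_p\,yD_p$ with $\xi_p\in\A$. If $\xi\in\Sp$, then $\sum_pD_p(\xi_p)=0$. For $\xi,\eta\in\W$, set
$$\Omega(\xi,\eta)=\sum_{p,q=1}^nD_{p,q}(y\xi_p\eta_q)\in\Sp.\eqno(3.2)$$
Clearly $\Omega(a\xi,\eta)=\Omega(\xi,a\eta)$ for $a\in\A$. The coefficient of $yD_p$ in (3.2) is $\sum_qD_q(y\xi_p\eta_q-y\eta_p\xi_q)$. For $\xi,\eta\in\Sp$, this reduces to $\sum_q(\eta_qD_q(y\xi_p)-\xi_qD_q(y\eta_p))$. Hence
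$$\Omega(\xi,\eta)=[\eta,\xi]\qquad\mbox{for }\xi,\eta\in\Sp,\eqno(3.3)$$
and $\Sp$ is a Lie subalgebra of $\W$. For $p\neq r$, we also have
$$D_{p,r}(a_r)=yD_r(a_r)D_p,\qquad a_r^iD_{p,r}(a_r)=\frac{D_{p,r}(a_r^{i+1})}{i+1}\in\Sp\quad(i\in\N).\eqno(3.4)$$
In particular, $\Sp$ contains a unit multiple of each $\ptl_p$, and so $\A$ is $\Sp$-simple.

Xu's hypothesis is that $\Delta_p\neq\{0\}$ and $\J_p=\N$ for some $p$. Less is enough.
\psp

{\bf Theorem 3.1}. {\it The Lie algebra $\Sp$ is simple if $n\geq3$ or $\vec\J\neq\{\vec0\}$.}
\psp

{\it Proof}. Let $I$ be a nonzero ideal of $\Sp$.
\psp

{\it Case 1}. $n=2$.

Put $[u,v]=D_{1,2}(u)(v)$ for $u,v\in\A$. By (3.3), $[D_{1,2}(u),D_{1,2}(v)]=D_{1,2}([u,v])$. So this is a Poisson bracket, and $X=D_{1,2}$ is a homomorphism onto $\Sp$. By Proposition 2.2, the preimage of $I$ contains $[\A,\A]$. Since $\J_p=\N$ for some $p$, (3.4) and Lemma 2.3(a) give $[\A,\A]=\A$. Thus $I=\Sp$.
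\psp

{\it Case 2}. $n\geq3$.

Let $N_r$ be the ideal of $\A$ generated by $\{\xi(a_r)\mid\xi\in I\}$. We first show that $N_r=\A$. For $s\neq r$ and $\xi\in I$, put $\zeta=D_{r,s}(a_s)$. By (3.4), both brackets in
$$[\xi,a_s\zeta]-a_s[\xi,\zeta]=\xi(a_s)\zeta$$
lie in $I$. Evaluate this equation at $a_r$. As $\zeta(a_r)$ is a unit, we get $\xi(a_s)\in N_r$. By (2.13), $N_r$ is therefore the ideal generated by all $\xi(b)$ with $\xi\in I$ and $b\in\A$. This ideal is nonzero and is $\Sp$-stable as in (2.8), so $N_r=\A$.

Now let $p,q,r$ be distinct, $a=a_r$ and $\xi\in I$. For $g\in\A$, put $\Phi(g)=[D_{p,r}(g),\xi]\in I$. Since $D_{p,r}(ag)=aD_{p,r}(g)+gD_{p,r}(a)$, we have
$$\Phi(ag)-a\Phi(g)=g\Phi(a)-\xi(a)D_{p,r}(g)-\xi(g)D_{p,r}(a).$$
Replacing $g$ by $ag$ and subtracting $a$ times this equation, we obtain
$$\Phi(a^2g)-2a\Phi(ag)+a^2\Phi(g)=-2g\,\xi(a)D_{p,r}(a).\eqno(3.5)$$
Apply $\Omega(\cdot,\eta)$ to (3.5), with $\eta=D_{q,r}(a)$, and move the powers of $a$ to the second argument. By (3.2)--(3.4), the result is
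$$[\eta,\Phi(a^2g)]-2[a\eta,\Phi(ag)]+[a^2\eta,\Phi(g)]=-2D_{p,q}\big(yD_r(a)^2g\,\xi(a)\big).\eqno(3.6)$$
The left side lies in $I$, and $yD_r(a)^2$ is a unit. Hence $I\supset D_{p,q}(N_r)=D_{p,q}(\A)$. Every pair $p\neq q$ admits a third index $r$, so $I=\Sp$. $\qquad\Box$

\section{Algebras of Type H}

Here Proposition 2.2 is applied to a Poisson bracket, and the remaining task is to compute the derived algebra.

Let $n=2m$ and $0\leq m_1\leq m$, where $m=0$ is allowed. For $p\in\ol{1,m}$, put $p'=m+p$, $(m+p)'=p$, $\es_p=1$ and $\es_{m+p}=-1$. Let $P_1=\{p,p'\mid p\in\ol{1,m_1}\}$ and $P_2=\ol{1,n}\setminus P_1$. Let $\phi$ be a skew-symmetric biadditive form on $\G$ with values in $\F$ and radical $\rad$. We drop (2.12) and keep (2.11), with the following additions:
$$\mbox{if }\J_p=\{0\},\mbox{ then }\ \tau_p\in\rad\mbox{ when }p\in P_1,\ \mbox{ and }\ \vf_{p'}=0\mbox{ when }p\in P_2;\eqno(4.1)$$
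$$\rad\cap\bigcap_{p=1}^n\ker\vf_p=\{0\}.\eqno(4.2)$$
Fix elements
$$\sgm_p=\sgm_{p'}\in\rad\cap\bigcap_{q\neq p,p'}\ker\vf_q,\qquad\mbox{with }\sgm_p=0\mbox{ for }p\in P_2,\eqno(4.3)$$
and put $\sgm=\sum_{p=1}^m\sgm_p$.

These assumptions are weaker than Xu's. Conditions (2.11) and (4.1) follow from (4.2), (4.4), (4.6) and (4.7) of [X1]. Conditions (4.2) and (4.3) follow from (4.8) and (4.9) of [X1].

Set
$$\psi(\al,\be)=\phi(\al,\be)-\sum_{q=m_1+1}^m(\vf_q(\al)\vf_{q'}(\be)-\vf_{q'}(\al)\vf_q(\be)).\eqno(4.4)$$
By (2.10), the bracket (4.12) of [X1] can be written as
$$[u,v]=\sum_{p=1}^mx^{\sgm_p}(\ptl_p(u)\ptl_{p'}(v)-\ptl_{p'}(u)\ptl_p(v))+\psi(\al,\be)uv\eqno(4.5)$$
for $u\in\A_\al$ and $v\in\A_\be$. It is a Poisson bracket (cf.\ Remark 5.2), so $X_u=[u,\cdot]$. Let $H=\A/\F$. As is tacit in [X1], we exclude the case $\A=\F$, in which $H=0$.
\psp

{\bf Theorem 4.1}. {\it If $\vec\J\neq\{\vec0\}$ or $\sgm=0$, then $H$ is simple. Otherwise $[H,H]$ is simple, and the image of $x^\sgm$ spans a one-dimensional complement to it in $H$.}
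\psp

{\it Proof}. {\it Step 1}. $\A$ is $\{X_u\mid u\in\A\}$-simple, and its Lie centre is $\F$.

By (4.5),
$$X_{t_p}=\es_px^{\sgm_p}\ptl_{p'},\qquad x^{-\al}X_{x^\al}=\sum_{p=1}^n\es_p\vf_p(\al)x^{\sgm_p}\ptl_{p'}+\ptl_{\psi(\al,\cdot)}.\eqno(4.6)$$
It follows that, for every $p$,
$$X_{a_p}\mbox{ is a unit multiple of some }\ptl_\chi+\hat\ptl_{p'},\ \mbox{ where }\chi=\vf_{p'}\mbox{ or }\vf_{p'}=0.\eqno(4.7)$$
This is clear if $a_p=t_p$. If $a_p=x^{\tau_p}$, use (4.1): we have $\psi(\tau_p,\cdot)=0$ for $p\in P_1$, while $\sgm_p=0$ and $\vf_{p'}=0$ for $p\in P_2$.

By (4.7) and Lemma 2.3(b), an ideal stable under all $X_u$ is stable under all $\hat\ptl_p$ and $\ptl_{\vf_p}$. By (4.6), it is then stable under all $\ptl_{\psi(\al,\cdot)}$. The common kernel of the $\vf_p$ and the $\psi(\al,\cdot)$ is $\{0\}$ by (4.2) and (4.4). Lemma 2.3(c) and (d) now give the claim.
\psp

{\it Step 2}. $[\A,\A]=\A$ if $\vec\J\neq\{\vec0\}$. If $\vec\J=\{\vec0\}$, then $[\A,\A]$ equals $\A'=\mathrm{span}\,\{x^\be\mid\be\neq\sgm\}$.

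The first assertion follows from (4.7) and Lemma 2.3(a). Let $\vec\J=\{\vec0\}$. Then every $\vf_p$ is nonzero, so $P_2=\emptyset$ by (4.1), and $\psi=\phi$. For $\al,\be\in\G$,
$$[x^\al,x^{\be-\al}]=\phi(\al,\be)x^\be+\sum_{p=1}^m(\vf_p(\al)\vf_{p'}(\be)-\vf_{p'}(\al)\vf_p(\be))x^{\be+\sgm_p}.\eqno(4.8)$$
No term contributes to $x^\sgm$, because $\sgm\in\rad$ and both $\vf_p$ and $\vf_{p'}$ vanish on $\sgm-\sgm_p$. So $[\A,\A]\subset\A'$.

Conversely, taking $\al=\tau_{p'}$ in (4.6) shows that $[\A,\A]\supset x^{\tau_{p'}+\sgm_p}\ptl_p(\A)$. Since $\vf_p(\tau_{p'}+\sgm_p)=\vf_p(\sgm)$, we get
$$x^\be\in[\A,\A]\qquad\mbox{if }\vf_p(\be-\sgm)\neq0\mbox{ for some }p\in\ol{1,n}.\eqno(4.9)$$
Suppose instead that $\be-\sgm$ is nonzero and is killed by every $\vf_p$. By (4.2), there is $\al$ with $\phi(\al,\be)=\phi(\al,\be-\sgm)\neq0$. If the $p$th summand of (4.8) is nonzero, then $\vf_p$ or $\vf_{p'}$ is nonzero on $\be$, hence on $\sgm_p$. That summand therefore lies in $[\A,\A]$ by (4.9). So $x^\be\in[\A,\A]$.
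\psp

{\it Step 3}. The first statement.

In this case $[\A,\A]+\F=\A$ by Step 2. A Lie ideal of $\A$ properly containing $\F$ has a noncentral element by Step 1. By Proposition 2.2, it equals $\A$.
\psp

{\it Step 4}. The second statement.

Now $\vec\J=\{\vec0\}$ and $\sgm\neq0$. By Step 2, $[H,H]=\A'/\F$, and the claim about the complement is clear. Let $I$ be a Lie ideal of $\A'$ properly containing $\F$. We check the two facts needed in Step 3 of Proposition 2.2.

Let $a,\xi,\eta\in\A$ and $u\in I$. As $\G$ is infinite, we can choose $\gm\in\G$ so that none of the six elements $a^ix^\gm\xi$ and $a^ix^{-\gm}\eta$ $(i=0,1,2)$ involves $x^\sgm$. Replace $(\xi,\eta)$ by $(x^\gm\xi,x^{-\gm}\eta)$ in (2.6). The left side now lies in $I$, and the right side is unchanged by (2.3). So (2.7) holds.

The ideal $N$ generated by the $X_u(a)$ with $u\in I$ is nonzero by Step 1. By (2.8), it is stable under $X_b$ for $b\in\A'$. It is then also stable under
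$$X_{x^\sgm}=x^{2\sgm}X_{x^{-\sgm}}+x^{-\sgm}X_{x^{2\sgm}},$$
and so $N=\A$. Therefore $I\supset[\A,\A]=\A'$. $\qquad\Box$

\section{Algebras of Type K}

The contact bracket is a Jacobi bracket, so Proposition 2.2 applies once more.

Let $n=2m+1$ with $m\geq1$. Define $p'$ and $\es_p$ for $p\in\ol{1,2m}$ as in Section 4, and put $n'=n$. Assume (2.11) and (2.12). The former follows from (5.1), (5.2) and (5.5) of [X1], and the latter is assumed there. Let
$$\mho_1=\{p\in\ol{1,2m}\mid\vf_p\neq0\},\qquad\mho_2=\ol{1,2m}\setminus\mho_1.$$
Fix $\sgm_p=\sgm_{p'}\in\G$ for $p\in\ol{1,n}$ such that
$$\vf_q(\sgm_p)=0\quad\mbox{for }q\neq p,p',\qquad\vf_p(\sgm_p)=-1\quad\mbox{for }p\in\mho_1.\eqno(5.1)$$
This includes the choices (5.6)--(5.9) of [X1]. Set
$$\ptl=\sum_{p\in\mho_1}\ptl_{\vf_p}+\sum_{q\in\mho_2}t_q\hat\ptl_q,\qquad Z=x^{\sgm_n}\ptl_n,$$
$$\pi(u,v)=\sum_{p=1}^mx^{\sgm_p}(\ptl_p(u)\ptl_{p'}(v)-\ptl_{p'}(u)\ptl_p(v)).$$
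Xu's contact bracket is
$$[u,v]=\pi(u,v)+(2-\ptl)(u)Z(v)-Z(u)(2-\ptl)(v).\eqno(5.2)$$
It is a Jacobi bracket with $E=2Z$ (cf.\ Remark 5.2), and
$$X_u=\pi(u,\cdot)+(2-\ptl)(u)Z+Z(u)\ptl.\eqno(5.3)$$

{\bf Theorem 5.1}. {\it The Lie algebra $\A$ with the bracket {\rm (5.2)} is simple.}
\psp

{\it Proof}. By Proposition 2.2, it suffices to establish the following three facts.
\psp

{\it Step 1}. $\A$ is $\{X_u\mid u\in\A\}$-simple.

For $p\in\ol{1,2m}$, we have $Z(a_p)=0$, and so
$$[1,\cdot]=X_1=2Z,\qquad[a_p,\cdot]=X_{a_p}=\es_px^{\sgm_p}\ptl_p(a_p)\ptl_{p'}+(2-\ptl)(a_p)Z.\eqno(5.4)$$
An ideal stable under these derivations is stable under $\ptl_1,\dots,\ptl_n$. Now apply Lemma 2.3(c).
\psp

{\it Step 2}. $X_u=0$ implies $u=0$.

From $0=X_u(u)=2uZ(u)$, we get $\ptl_n(u)=0$. For $p\in\ol{1,2m}$, the element $X_u(a_p)$ is then a unit multiple of $\ptl_{p'}(u)$, so $\ptl_{p'}(u)=0$. By Lemma 2.3(d), $u\in\F$. Finally, $0=X_u=2uZ$ gives $u=0$.
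\psp

{\it Step 3}. $[\A,\A]=\A$.

By (5.4), $[\A,\A]\supset Z(\A)$. For $p\in\ol{1,2m}$, the element $(2-\ptl)(a_p)$ is a scalar multiple of $a_p$, so it is killed by $Z$. Hence the last term of (5.4) takes its values in $Z(\A)$. It follows that $[\A,\A]$ contains $x^{\sgm_p}\ptl_{p'}(a_{p'})\ptl_p(\A)$ for $p\in\ol{1,2m}$, as well as $x^{\sgm_n}\ptl_n(\A)$. If $\vec\J\neq\{\vec0\}$, we are done by Lemma 2.3(a).

Let $\vec\J=\{\vec0\}$, so that $\mho_2=\emptyset$. The inclusions just obtained give $x^\be\in[\A,\A]$ whenever $\vf_p(\be-\sgm_p)\neq0$ for some $p\in\ol{1,n}$. For any other $\be$, we have $\vf_p(\be)=-1$ for all $p\in\ol{1,2m}$ by (5.1). Then $v=x^{\be-\tau_n-\sgm_n}$ satisfies $\ptl(v)=-2mv$. Since $\ptl(a_n)=0$ and $\pi(a_n,\cdot)=0$,
$$[1,a_nv]-[a_n,v]=(2m+4)Z(a_n)v=(2m+4)\vf_n(\tau_n)x^\be.$$
So $x^\be\in[\A,\A]$ in this case too. $\qquad\Box$
\psp

{\bf Remark 5.2}. The Jacobi identity for (4.5) and (5.2) belongs to Xu's construction, where its verification is left to the reader. For completeness, here is a check.

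Let $\{\cdot,\cdot\}$ be a Poisson bracket. Let $Z$ and $Y-c$ be derivations of the product, where $c\in\F$. Suppose that $Y$ and $Z$ are derivations of $\{\cdot,\cdot\}$ and that $[Y,Z]=\lambda Z$ with $\lambda\in\F$. Put $\langle u,v\rangle=Y(u)Z(v)-Z(u)Y(v)$. On expanding by the Leibniz rule and summing cyclically over $u,v,w$, the terms of $\{u,\langle v,w\rangle\}+\langle u,\{v,w\}\rangle$ cancel in pairs, while
$$\sum_{\rm cyc}\langle u,\langle v,w\rangle\rangle=(\lambda+c)\sum_{\rm cyc}Z(u)\langle v,w\rangle=0.$$
The last sum vanishes because it is a determinant with two equal rows. So $\{\cdot,\cdot\}+\langle\cdot,\cdot\rangle$ is a Lie bracket, and it is Poisson if $c=0$.

For (4.5), start from the Poisson bracket $\psi(\al,\be)uv$ and add the summands one at a time, with $Y=-\ptl_{p'}$ and $Z=x^{\sgm_p}\ptl_p$. By (4.3), $\ptl_p$ and $\ptl_{p'}$ are derivations of the bracket built so far, and $x^{\sgm_p}$ is central for it. The same argument, starting from the zero bracket, shows that $\pi$ is Poisson and that $x^{\sgm_n}\ptl_n$ is a derivation of $\pi$.

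For (5.2), take $\{\cdot,\cdot\}=\pi$, $Y=2-\ptl$ and $Z=x^{\sgm_n}\ptl_n$. These two operators commute. We have $[\ptl,\ptl_p]=0$ for $p\in\mho_1$, $[\ptl,\ptl_q]=-\ptl_q$ for $q\in\mho_2$, and $\ptl(x^{\sgm_p})=-|\{p,p'\}\cap\mho_1|\,x^{\sgm_p}$. Hence
$$\ptl\pi(u,v)=\pi(\ptl u,v)+\pi(u,\ptl v)-2\pi(u,v),$$
which says that $Y$ is a derivation of $\pi$.

\vspace{1cm}

\noindent{\Large \bf References}

\begin{description}

\item[{[AA]}] A. Alahmadi and H. Alsulami, Simplicity of Lie algebras of Poisson brackets, arXiv:1905.13571.

\item[{[BP]}] J. Bergen and D. S. Passman, Simple Lie algebras of special type, {\it J. Algebra} {\bf 227} (2000), 45--67.

\item[{[BF]}] Y. Billig and V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, {\it J. Reine Angew. Math.} {\bf 720} (2016), 199--216.

\item[{[DZ]}] D. \v{Z}. \v{D}okovi\'c and K. Zhao, Generalized Cartan type W Lie algebras in characteristic 0, {\it J. Algebra} {\bf 195} (1997), 170--210.

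\item[{[G1]}] J. Grabowski, Abstract Jacobi and Poisson structures. Quantization and star-products, {\it J. Geom. Phys.} {\bf 9} (1992), 45--73.

\item[{[G2]}] J. Grabowski, Quasi-derivations and QD-algebroids, arXiv:math/0301234.

\item[{[G3]}] J. Grabowski, Local Lie algebra determines base manifold, arXiv:math/0506565.

\item[{[J]}] D. A. Jordan, On the ideals of a Lie algebra of derivations, {\it J. London Math. Soc.} (2) {\bf 33} (1986), 33--39.

\item[{[K]}] N. Kawamoto, Generalizations of Witt algebras over a field of characteristic zero, {\it Hiroshima Math. J.} {\bf 16} (1986), 417--426.

\item[{[O]}] J. M. Osborn, New simple infinite-dimensional Lie algebras of characteristic 0, {\it J. Algebra} {\bf 185} (1996), 820--835.

\item[{[P]}] D. S. Passman, Simple Lie algebras of Witt type, {\it J. Algebra} {\bf 206} (1998), 682--692.

\item[{[SXZ]}] Y. Su, X. Xu and H. Zhang, Derivation-simple algebras and the structures of Lie algebras of Witt type, {\it J. Algebra} {\bf 233} (2000), 642--662.

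\item[{[X1]}] X. Xu, New generalized simple Lie algebras of Cartan type over a field with characteristic 0, {\it J. Algebra} {\bf 224} (2000), 23--58. Numbering follows the arXiv version.

\item[{[X2]}] X. Xu, Nongraded infinite-dimensional simple Lie algebras, arXiv:math/0011264.

\end{description}
\end{document}
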